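\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\mi}{\mu_{\mathrm{in}}}
\newcommand{\mo}{\mu_{\mathrm{out}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A Faber--Krahn inequality for the bag approximation model of hadrons}
\author{Claude}
\date{Autonomous unpublished manuscript}
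\maketitle

\begin{abstract}
In the bag approximation, the mass of a Dirac particle is lowered from $m$ to $m-g$ inside a cavity of free shape. We prove that, if $g/m$ is below an absolute constant, the ball is the unique minimizer of the first positive eigenvalue among all measurable subsets of $\R^3$ of given volume, whenever that volume is large enough for binding. The constant does not depend on the volume, and no regularity or symmetry of the cavity is assumed. In this range, every ground state cavity is therefore a ball, and the quark wave function has the symmetric form that is usually postulated. The proof rests on a diamagnetic identity for the Dirac operator on the level sets of a spinor, and on a local estimate for the spin-orbit energy derived from Weinberger's function.
\end{abstract}

\section{Introduction and main results}

Bag models describe a hadron as a few relativistic quarks held in a cavity, whose size and shape are fixed by minimizing the total energy. Chodos, Jaffe, Johnson, Thorn and Weisskopf \cite{MIT} obtained the M.I.T. bag as the limit of a model with a finite mass barrier, the bag approximation. Friedberg and Lee \cite{FL} replaced the cavity by a scalar field. The cavity of the ground state is customarily taken to be a ball. Le Treust \cite{LT} proved that the bag approximation has a ground state when no symmetry is imposed, and pointed out that no proof was known of its symmetry. We give such a proof when the depth of the well is at most a fixed fraction of the mass.

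The question is a Faber--Krahn problem. For a Schr\"odinger operator it is settled by Schwarz symmetrization. For the Dirac operator, the spin of a ground state turns from point to point, and this can lower the energy. In the plane, the Faber--Krahn inequality for the infinite mass boundary condition was conjectured in \cite{ABLO} and proved for smooth simply connected domains by Ammari and Qiu \cite{AQ}, who use a stream function special to dimension two. In dimension three, the corresponding problem for the M.I.T. bag is discussed in \cite{ALMR,AMSV}. The comparison with the ball is known for each fixed $C^2$ domain when a boundary parameter \cite{AMSV} or the speed of light \cite{BFHS} exceeds a threshold depending on that domain, which does not identify the minimizer for any fixed value of the parameters. For potentials with prescribed $L^p$ norm, optimizers exist \cite{DGPV,GV}, and Gontier and Van Den Bosch \cite{GV} give numerical evidence that optimal scalar potentials need not be radial in the plane. To our knowledge, the result below is the first to identify the optimal three-dimensional bag among all cavities.

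\subsection{The bag approximation model}
Let $0<g<m$. For an integrable function $\chi:\R^3\to[0,1]$, we consider
\[
H_\chi=-i\alpha\cdot\nabla+\beta(m-g\chi),\qquad
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},\quad
\alpha_j=\begin{pmatrix}0&\sigma_j\\\sigma_j&0\end{pmatrix},
\]
where the $\sigma_j$ are the Pauli matrices. This operator is self-adjoint on $H^1(\R^3,\mathbb C^4)$, its spectrum is symmetric, and its essential spectrum is $\R\setminus(-m,m)$; see \cite[Sections 1 and 2]{LT}. Thus
\[
\lambda^1_+(\chi):=\inf\sigma(|H_\chi|)\in[m-g,m]
\]
is the first positive eigenvalue as soon as it is less than $m$. A cavity $\Omega$ corresponds to its characteristic function $\chi_\Omega$. The ground state problem for $N$ quarks is
\begin{equation}\label{bag}
l_c=\inf\big\{N\lambda^1_+(\chi_\Omega)+aP(\Omega)+b|\Omega|\ :\ |\Omega|<\infty\big\},
\end{equation}
where $P$ is the perimeter, $a\ge0$ the surface tension and $b\ge0$ the bag constant. If $a,b>0$ are small enough, then $l_c<Nm$ and a minimizer exists \cite[Theorem 1.13]{LT}.

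\subsection{The Faber--Krahn inequality}
\begin{theorem}\label{main}
There is an absolute constant $\epsilon_0\in(0,1)$ with the following property. Assume that $0<g\le\epsilon_0m$. Let $\chi:\R^3\to[0,1]$ be integrable, and let $B$ be a ball with $|B|=\int\chi$. Then
\[
\lambda^1_+(\chi)\ge\lambda^1_+(\chi_B).
\]
If $\lambda^1_+(\chi_B)<m$, equality holds only when $\chi$ is almost everywhere the characteristic function of a ball.
\end{theorem}

\begin{remark}
The competitors are arbitrary, and $\epsilon_0$ does not depend on the volume. The theorem covers all radii at once, from the binding threshold, of order $(mg)^{-1/2}$, to the regime where the wall acts as a Dirichlet boundary.
\end{remark}

\begin{remark}
Our proof needs $g/m$ to be small and gives no explicit value of $\epsilon_0$. It does not reach the M.I.T. bag limit, where $g/m\to1$. The three-dimensional Faber--Krahn conjecture for the M.I.T. bag itself is not settled here.
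\end{remark}

\subsection{Spherical symmetry of the ground states}
\begin{corollary}\label{cor}
Assume that $0<g\le\epsilon_0m$ and $l_c<Nm$. Then every minimizer $\Omega$ of \eqref{bag} is a ball, up to a null set. If this ball is centered at the origin, there are real functions $\psi_+,\psi_-$ such that the eigenfunctions for $\lambda^1_+(\chi_\Omega)$ are exactly
\begin{equation}\label{soler}
\psi(x)=\begin{pmatrix}\psi_+(|x|)\,q\\ i\psi_-(|x|)\,\dfrac{\sigma\cdot x}{|x|}\,q\end{pmatrix},\qquad q\in\mathbb C^2\setminus\{0\}.
\end{equation}
\end{corollary}

For $q=(1,0)^T$, this is the ansatz that defines the symmetric problem in \cite{LT}.

\begin{remark}
In \cite[Theorem 1.16]{LT}, ground states of soliton bag functionals with a double-well potential are shown to converge in the thin-wall limit, up to translation and extraction, to $-\chi_\Omega$, with $\Omega$ a minimizer of \eqref{bag}. For $g\le\epsilon_0m$, the limit is therefore always a ball.
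\end{remark}

In Section \ref{sec:dirac}, we rescale the problem and prove the diamagnetic identity. It would allow us to symmetrize if the cavity were a level set of the modulus of the upper spinor. In Section \ref{sec:aux}, we show that an extremal cavity is instead a level set of $\psi^*\beta\psi$. In Section \ref{sec:deficit}, we split the energy into a non-negative deficit and a spin-orbit term supported between these two level sets. The direct bound on that term is only of the order of the square root of the deficit. The core of the proof is Section \ref{sec:spin}, where we bound it by a small multiple of the deficit itself. The main results are deduced in Section \ref{sec:proofs}.

\section{The Dirac operator in quaternionic form}\label{sec:dirac}

We set $\epsilon=g/(2m)\le1/10$. Throughout, $\epsilon$ is smaller than an absolute constant, which will be decreased finitely many times. The letters $c,C$ and the symbol $O(\cdot)$ refer to absolute constants.

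\subsection{The rescaled system}
Let $\mathbb H$ be the algebra of quaternions, with units $\e_1,\e_2,\e_3$ and real scalar product $\langle\cdot,\cdot\rangle$. Vectors of $\R^3$ are identified with imaginary quaternions. The real isometry
\[
q_0+\textstyle\sum q_j\e_j\mapsto(q_0-i\sum q_j\sigma_j)(1,0)^T
\]
from $\mathbb H$ onto $\mathbb C^2$ turns $D=\sum\e_j\partial_j$ into $-i\sigma\cdot\nabla$. The operator $D$ is symmetric and $D^2=-\Delta$. It acts as $\nabla$ on real functions and as $-\dv+\curl$ on vector fields. We call $D(-\Delta)^{-1}$ the Cauchy transform.

Write $\lambda=m-gE$ and $\psi(x)=(u,\sqrt\epsilon\,v)(\sqrt{2mg}\,x)$, and rescale $\chi$ in the same way. The equation $H_\chi\psi=\lambda\psi$ becomes
\begin{equation}\label{sys}
Du=\mu v,\qquad Dv=(\chi-E)u,\qquad\text{where}\quad\mu=1-\epsilon(E+\chi).
\end{equation}
We eliminate the lower spinor, as in \cite{DES}. An $H^1$ solution satisfies $Q_\chi(u)=0$, where
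\[
Q_\chi(u)=\int\frac{|Du|^2}{\mu}+(E-\chi)|u|^2 .
\]
In particular, the eigenvalues in $[m-g,m)$ correspond to $0<E<1$.

Testing the second equation with a cutoff times $u$ bounds $v$ locally in $L^2$ by $u$. The interior $L^2$ and $L^6$ estimates for $D$ then give
\begin{equation}\label{ell}
\|(u,v)\|_{W^{1,6}(B(x,1))}\le C\|u\|_{L^2(B(x,2))}.
\end{equation}
Hence $H^1$ solutions are H\"older continuous and vanish at infinity.

\subsection{The spherical solution}
Fix $E\in(0,1)$ and set
\[
\mi=1-\epsilon(E+1),\quad\mo=1-\epsilon E,\quad k=\sqrt{\mi(1-E)},\quad\kappa=\sqrt{\mo E}.
\]
The function $1-x\cot x$ is convex and increases from $0$ to $\infty$ on $(0,\pi)$. Therefore
\[
1-kR\cot kR=\frac{\mi}{\mo}(1+\kappa R)
\]
has a unique root $R=R(E)$ in $(0,\pi/k)$, which is continuous in $E$. Since $1-\cot1<\mi/\mo$, we have $R>1/k\ge1$. In particular $R(E)\to\infty$ as $E\to1$.

Let $f_0$ be the continuous function with $f_0(R)=1$ that is proportional to $\sin(ks)/s$ for $s<R$ and to $e^{-\kappa s}/s$ for $s>R$. We set
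\[
\chi_0=\chi_{[0,R)},\quad\mu_0=1-\epsilon(E+\chi_0),\quad w=-\frac{f_0'}{\mu_0f_0},\quad S_0=f_0^2(1-\epsilon w^2).
\]
Then $w=(1/s-k\cot ks)/\mi$ for $s<R$ and $w=(\kappa+1/s)/\mo$ for $s>R$. This function is continuous and solves
\begin{equation}\label{ric}
w'+\frac{2w}{s}=\chi_0-E+\mu_0w^2 .
\end{equation}
Thus $u=f_0(|x|)$, $v=-(wf_0)(|x|)\,x/|x|$ solves \eqref{sys} for the ball $B_R=B(0,R)$.

\begin{lemma}\label{radial}
The function $w$ increases on $(0,R]$, decreases on $[R,\infty)$, and $0<w\le3$. There is an absolute constant $d\in(0,1/2]$ such that, on $I=[R-d,R+d]$,
\[
w\ge\tfrac18,\qquad\tfrac12\le f_0\le2,\qquad c\le-f_0'\le C,\qquad c\le-S_0'\le C.
\]
The $C^2$ norm of $w$ on each half of $I$ is at most $C$, and
\[
w'(R^-)-w'(R^+)=1-\epsilon w(R)^2 .
\]
\end{lemma}
\begin{proof}
The monotonicity is read from the formulas, and $1/4\le\kappa+k/\pi\le w(R)\le3$. For $s\ge R-1/2\ge1/2$, equation \eqref{ric} bounds $w'$ and $w''$ on each side of $R$ and gives the jump. The remaining bounds follow from $f_0'=-\mu_0wf_0$, for $d$ and $\epsilon$ small.
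\end{proof}

Theorem \ref{main} will be deduced from the following statement.

\begin{proposition}\label{prop}
Let $\epsilon$ be small enough and $0<E<1$. Let $\chi:\R^3\to[0,1]$ be integrable, and assume that \eqref{sys} has a non-zero $H^1$ solution $(u,v)$. Then $\int\chi\ge|B_{R(E)}|$. If equality holds, then, after a translation, $\chi=\chi_{B_{R(E)}}$ and $u=f_0(|x|)q$ for some $q\in\mathbb H$.
\end{proposition}

\subsection{A diamagnetic identity}
Let $(u,v)$ be an $H^1$ solution of \eqref{sys}, and let $f=|u|$. On the open set $\{f>0\}$, define
\[
\hat u=u/f,\qquad A=|\nabla\hat u|,\qquad\omega=\im\big((D\hat u)\hat u^{-1}\big).
\]
On $\{f=0\}$, where $\nabla u=0$ almost everywhere, we set $A$, $\omega$ and $D\hat u$ equal to zero. We have $|\omega|\le|D\hat u|\le\sqrt3A$ and
\begin{equation}\label{polar}
|\nabla u|^2=|\nabla f|^2+f^2A^2,\qquad|Du|^2=|\nabla f|^2+f^2|D\hat u|^2+\nabla(f^2)\cdot\omega .
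\end{equation}

\begin{lemma}\label{null}
Let $\Gamma\in H^1$ be bounded, with compact support in $\{f>0\}$, or let $\Gamma=(f^2-t^2)_+$ with $t\ge0$. Then
\[
\int\nabla\Gamma\cdot\omega=\int\Gamma\,\big(A^2-|D\hat u|^2\big).
\]
\end{lemma}
\begin{proof}
For a smooth map $z$ with values in $\mathbb H$,
\[
\sum_j\partial_j\langle\e_jz,Dz\rangle=|Dz|^2-\langle z,D^2z\rangle=|Dz|^2-|\nabla z|^2+\tfrac12\Delta|z|^2 .
\]
Apply this to mollifications of $\hat u$ and pass to the limit. Since $\omega_j=\langle\e_j\hat u,D\hat u\rangle$ and $|\hat u|=1$, we obtain $\dv\omega=|D\hat u|^2-A^2$ in $\{f>0\}$. This covers all cases except $t=0$, which follows from \eqref{polar} and $\|Du\|_2=\|\nabla u\|_2$.
\end{proof}

\begin{remark}
In particular, for every $t>0$,
\[
\int_{\{f>t\}}|Du|^2=\int_{\{f>t\}}|\nabla f|^2+(f^2-t^2)A^2+t^2|D\hat u|^2\ge\int_{\{f>t\}}|\nabla f|^2,
\]
although $|Du|\ge|\nabla f|$ fails pointwise in general. A related integration by parts, weighted by the stream function, is used in the plane in \cite[Section 3]{AQ}.
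\end{remark}

\section{Auxiliary results}\label{sec:aux}

\subsection{Extremal densities}
Fix $E\in(0,1)$. Let $V$ be the infimum of $\int\chi$ over the integrable $\chi:\R^3\to[0,1]$ for which \eqref{sys} has a non-zero $H^1$ solution. The spherical solution shows that $V\le|B_R|$. We call $\chi$ \emph{extremal} if it attains $V$. The compactness argument below is close to that of \cite{GV}.

\begin{lemma}\label{extremal}
An extremal density exists. Let $\chi$ be extremal, let $(u,v)$ be any non-zero $H^1$ solution of \eqref{sys}, and let $S=|u|^2-\epsilon|v|^2$. There is $S_c\ge0$ such that, almost everywhere,
\begin{equation}\label{bathtub}
\chi=1\ \text{on }\{S>S_c\},\qquad\chi=0\ \text{on }\{S<S_c\}.
\end{equation}
\end{lemma}
\begin{proof}
Take a minimizing sequence $\chi_n$. Normalize and translate the solutions so that $|u_n|^2+|v_n|^2$ has maximum $1$, attained at the origin. By \eqref{ell}, a subsequence converges locally uniformly, while $\chi_n\to\chi$ weakly-$*$ in $L^\infty$. The limit is a bounded non-zero solution of \eqref{sys}, and $\int\chi\le V$. In the original variables,
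\[
(-i\alpha\cdot\nabla+\beta m-\lambda)\psi=g\beta\chi\psi\in L^2,\qquad|\lambda|<m .
\]
The Fourier transform shows that $\psi\in H^1$. So $\chi$ is extremal, and $V>0$.

We claim that $Q_{\chi'}>0$ on $H^1\setminus\{0\}$ if $0\le\chi'\le1$ and $\int\chi'<V$. For $0\le\tau\le1$, consider
\[
\sup_{z\in H^1\setminus\{0\}}\ \frac{\int\tau\chi'|z|^2}{\int|Dz|^2/(1-\epsilon(E+\tau\chi'))+E|z|^2}.
\]
The denominator is the square of an equivalent norm on $H^1$, and the numerator is weakly continuous. So the supremum is attained. It is continuous in $\tau$ and vanishes at $\tau=0$. If the claim failed, it would equal $1$ for some $\tau\le1$. A maximizer would then give an $H^1$ solution of \eqref{sys} for $\tau\chi'$, contradicting the definition of $V$.

By continuity, $Q_{\chi'}(u)\ge0=Q_\chi(u)$ whenever $0\le\chi'\le1$ and $\int\chi'\le V$. Differentiating along the segment from $\chi$ to $\chi'$ gives $\int\chi'S\le\int\chi S$. The bathtub principle yields \eqref{bathtub}, with $S_c=\inf\{s\ge0:|\{S>s\}|\le V\}$.
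\end{proof}

\subsection{Rearrangement}
Let $F(|y|)$ be the symmetric decreasing rearrangement of $f=|u|$. It belongs to $H^1(\R^3)$ by the P\'olya--Szeg\H o inequality \cite[Lemma 7.17]{LL}. By Ryff's theorem \cite[Chapter 2, Corollary 7.6]{BS}, there is a measurable map $r:\R^3\to(0,\infty]$ with
\[
f=F(r)\ \text{a.e.},\qquad|\{r<s\}|=|B_s|\ \text{for all }s>0 .
\]
If $\{f>0\}$ has infinite measure, we take $r=\infty$ on $\{f=0\}$. Otherwise we extend $r$ to $\{f=0\}$ in any way that preserves these identities.

For a bounded Borel function $\phi$, set
\[
\cI(\phi)=\int\phi(r)f|\nabla f|\,dx-\int(\phi F|F'|)(|y|)\,dy .
\]
Let $r_\tau$ be the radius of the ball with the same volume as $\{f>\tau\}$. Almost everywhere on $\{\nabla f\ne0\}$ we have $r=r_f$. The coarea formula therefore gives
\begin{equation}\label{iso}
\cI(\phi)=\int_0^{\max f}\tau\,\phi(r_\tau)\big(P(\{f>\tau\})-4\pi r_\tau^2\big)\,d\tau .
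\end{equation}
By the isoperimetric inequality, $0\le\cI(\phi_1)\le\cI(\phi_2)$ whenever $0\le\phi_1\le\phi_2$.

\section{The deficit of an extremal bag}\label{sec:deficit}

In this section and the next, $\chi$ is extremal and $(u,v)$ is a non-zero solution. We set
\[
t=F(R),\qquad\chi_*=\chi_0(r),\qquad\mu_*=\mu_0(r),\qquad\xi=w(r)f,
\]
with $\chi_*=\xi=0$ where $r=\infty$. Note that $\{f>t\}\subset\{r<R\}\subset\{f\ge t\}$. Define $\dd\ge0$ by
\[
\dd^2=f^2A^2+(|\nabla f|-\mu\xi)^2 .
\]
Since $\mu|v|=|Du|$ differs from $|\nabla f|$ by at most $\sqrt3fA$, we have
\begin{equation}\label{pw}
|\nabla f|\le3f+\dd,\qquad|\nabla u|\le3f+2\dd,\qquad\big||v|-\xi\big|\le C\dd .
\end{equation}
The \emph{deficit} is the sum of four non-negative terms,
\[
\cD=\int\dd^2+\cI(w)+\int|\chi_*-\chi|\,|f^2-t^2|+t^2\Big(|B_R|-\int\chi\Big).
\]
Its last two terms add up to $\int(\chi_*-\chi)f^2$. We also introduce the \emph{spin-orbit term} $\cR$ and an auxiliary quantity $\cE$:
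\[
\cR=\int\Big(\frac1\mu-\frac1{\mu_*}\Big)\nabla(f^2)\cdot\omega,\qquad
\cE=t^2\int_{\{r\ge R\}}\chi\Big(\frac1R-\frac1r\Big).
\]
Finally, let $\gamma=1/\mi-1/\mo$, so that $0<\gamma\le2\epsilon$.

Our aim is to prove that $\cD=0$. The first step adapts the use of the logarithmic derivative of the radial solution as a test function, known from the Robin problem \cite{Daners}.

\begin{lemma}\label{deficit}
We have $\cD\le C(|\cR|+\epsilon\cE)$.
\end{lemma}
\begin{proof}
By \eqref{ric} and an integration by parts, for $s\in\{0,R\}$,
\begin{equation}\label{ibp}
2\int_{|y|\ge s}wF|F'|=4\pi s^2w(s)F(s)^2+\int_{|y|\ge s}(\chi_0-E+\mu_0w^2)F^2,
\end{equation}
with no boundary term when $s=0$. Write
\[
\frac{|\nabla f|^2}\mu=\frac{(|\nabla f|-\mu\xi)^2}\mu+2\xi|\nabla f|-\mu\xi^2 .
\]
Using \eqref{ibp} with $s=0$ and $\mu_*-\mu=-\epsilon(\chi_*-\chi)$, we get
\[
\int\frac{|\nabla f|^2}{\mu}+(E-\chi)f^2
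=\int\frac{(|\nabla f|-\mu\xi)^2}\mu+2\cI(w)+\int(\chi_*-\chi)(f^2-\epsilon\xi^2).
\]
The last integral equals
\[
(1-\epsilon w(R)^2)\int(\chi_*-\chi)f^2+\epsilon\int(\chi_*-\chi)f^2\big(w(R)^2-w(r)^2\big).
\]
In the second term, the integrand is non-negative on $\{r<R\}$. On $\{r\ge R\}$, we have $f\le t$ and $w(R)-w(r)=(1/R-1/r)/\mo$. So this term is at least $-C\epsilon\cE$.

Next, let $\Gamma=f^2/\mo+\gamma(f^2-t^2)_+$. Then
\[
\nabla\Gamma=\nabla(f^2)/\mu_*,\qquad\Gamma\ge f^2,\qquad|f^2/\mu-\Gamma|\le\gamma f^2 .
\]
Lemma \ref{null} gives
\begin{align*}
\int\frac{f^2|D\hat u|^2+\nabla(f^2)\cdot\omega}{\mu}
&=\cR+\int\Gamma A^2+\Big(\frac{f^2}\mu-\Gamma\Big)|D\hat u|^2\\
&\ge\cR+(1-3\gamma)\int f^2A^2 .
\end{align*}
Adding these relations and using \eqref{polar}, we find $0=Q_\chi(u)\ge c\cD+\cR-C\epsilon\cE$.
\end{proof}

\begin{lemma}\label{first}
We have $t>0$ and $\cD\le C\epsilon t^2R^2$.
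\end{lemma}
\begin{proof}
Since $\int\chi\le|B_R|$, we have $\cE\le Ct^2R^2$. Moreover,
\[
|\cR|\le C\epsilon\int|\chi-\chi_*|\,|\nabla f|\,fA\le C\epsilon\Big(\cD+\int|\chi-\chi_*|\,\xi^2\Big).
\]
Integrating \eqref{ric} over $B_R$ gives $\int_{B_R}w^2\le CR^2$. Hence
\[
\int_{\{r<R\}}|\chi-\chi_*|\,\xi^2\le9\cD+t^2\int_{B_R}w^2\le C(\cD+t^2R^2).
\]
Let $J=\int_{\{r\ge R\}}\xi^2$. Since $\mu\ge4/5$, we have $2\xi|\nabla f|\ge\frac32\xi^2-C\dd^2$. Together with \eqref{ibp} for $s=R$, this gives
\[
\tfrac32J-C\cD\le2\int_{\{r\ge R\}}\xi|\nabla f|\le2\cI(w)+Ct^2R^2+J .
\]
Thus $J\le C(\cD+t^2R^2)$. Lemma \ref{deficit} now yields $\cD\le C\epsilon(\cD+t^2R^2)$, which proves the bound.

If $t=0$, then $\cD=0$, and $|\nabla f|\le3f$ by \eqref{pw}. A non-zero function with this property vanishes nowhere. Then $F>0$, a contradiction.
\end{proof}

From now on we normalize the solution so that $t=1$. Until the end of Section \ref{sec:spin}, we assume that $\cD>0$, and we set
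\[
\delta=\sqrt{\cD}/R,\qquad\text{so that}\quad0<\delta\le C\sqrt\epsilon .
\]

\begin{lemma}\label{close}
We have
\[
|F-f_0|\le C\delta\ \text{on }I,\qquad\cE\le C\cD,\qquad|S_c-1|\le C(\delta+\epsilon).
\]
\end{lemma}
\begin{proof}
Let $z=F^2/f_0^2$, so that $z(R)=1$ and $z'=2(\mu_0wF^2-F|F'|)/f_0^2$. Set
\[
Z=\max_I|z-1|,\qquad M=R^{-2}\int_{\{r\in I\}}|\chi-\chi_*|\le C .
\]
Fix $s_1\in I$. Let $\phi(s)=1/(2\pi s^2f_0(s)^2)$ between $R$ and $s_1$, and $\phi=0$ elsewhere. Then $0\le\phi\le CR^{-2}w$, and
\[
|z(s_1)-1|=\Big|\cI(\phi)+\int\phi(r)f\,(\mu_*\xi-|\nabla f|)\Big| .
\]
The set $\{r\in I\}$ has measure at most $CR^2$, and $f^2\le4(1+Z)$ there. The Cauchy--Schwarz inequality gives
\[
Z\le C\delta^2+C\delta(1+Z)^{1/2}+C\epsilon(1+Z)M .
\]
Hence $Z\le C(\delta+\epsilon M)$. In particular, $Z$ is small.

On $I$ we have $|f_0^2-1|\ge c|s-R|$, and $F$ is monotone. So, for $d'=C_1(Z+\delta)\le d$ with $C_1$ a large absolute constant,
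\begin{equation}\label{nondeg}
|f^2-1|\ge c\min(1,|r-R|)\qquad\text{wherever }|r-R|\ge d' .
\end{equation}
The third term of $\cD$ then gives
\[
R^2M\le CR^2d'+C\cD/d'\le CR^2(Z+\delta).
\]
Therefore $Z\le C\delta$, which is the first assertion, and $d'\le C\delta$. Since $1/R-1/r\le\min(1,r-R)$ for $r\ge R$, inequality \eqref{nondeg} also gives $\cE\le CR^2d'^2+C\cD\le C\cD$.

The set $\{r<R+\delta\}\cap\{\chi<1\}$ has measure at least $4\pi R^2\delta$, and $f\ge1-C\delta$ on it. Where $|v|>4f$, we have $f\le C\dd$ by \eqref{pw}. So the part of this set where $|v|>4f$ has measure at most $C\cD=CR^2\delta^2$. On the remaining part, which has positive measure, \eqref{bathtub} gives
\[
S_c\ge S\ge(1-16\epsilon)(1-C\delta)^2 .
\]
Conversely, $\int\chi\ge|B_R|-\cD>|B_{R-\delta}|$. Thus $\chi>0$ on a subset of $\{r\ge R-\delta\}$ of positive measure, where $S_c\le S\le f^2\le1+C\delta$.
\end{proof}

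\section{The spin-orbit term}\label{sec:spin}

This section is devoted to the following estimate.

\begin{proposition}\label{spin}
We have $|\cR|\le C\epsilon\cD$.
\end{proposition}

We work on balls of fixed size. Where the deficit is large, a direct bound suffices. Elsewhere we compare the solution with the spherical one.

\subsection{Good points}
\begin{lemma}\label{harnack}
There is an absolute constant $\eta>0$ such that, if
\begin{equation}\label{good}
\int_{B(x,2)}\dd^2<\eta\int_{B(x,2)}f^2,
\end{equation}
then $f\ge c\|f\|_{L^2(B(x,2))}$ on $B(x,1)$.
\end{lemma}
\begin{proof}
A non-negative function on $B_2$ with $L^2$ norm $1$ and $|\nabla f|\le3f$ is bounded below by an absolute constant, which we call $2c$. Suppose that the statement fails for this $c$ and every $\eta$. After translation and normalization, we get solutions with $\|f_n\|_{L^2(B_2)}=1$, $\|\dd_n\|_{L^2(B_2)}\to0$ and $\inf_{B_1}f_n<c$. By \eqref{pw} and \eqref{ell}, a subsequence of $(f_n)$ converges weakly in $H^1(B_2)$, strongly in $L^2(B_2)$ and uniformly on $B_1$. The limit has norm $1$ and satisfies $|\nabla f|\le3f$, a contradiction.
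\end{proof}

We call $x$ \emph{good} if \eqref{good} holds. If $x_0$ is good, then by \eqref{ell}
\[
W:=-vu^{-1},\qquad\hat u,\qquad\log\big(f/f(x_0)\big)
\]
are bounded by $C$ in $W^{1,6}(B(x_0,1))$, hence also in $C^{1/2}$.

Let $h\le1/4$ be a constant to be fixed below. Let $x_0$ be a good point such that $\chi\ne\chi_*$ on a subset of $B(x_0,h)$ of positive measure. At almost every point $y$ of this subset, \eqref{bathtub} shows that either $S\ge S_c$ and $f\le1$, or $S\le S_c$ and $f\ge1$. Since $S=f^2(1-\epsilon|W|^2)$, Lemma \ref{close} gives in both cases
\begin{equation}\label{y}
|f(y)-1|+|S(y)-1|\le C(\delta+\epsilon).
\end{equation}
Consequently $|f-1|+|S-1|\le C(\sqrt h+\delta+\epsilon)$ on $U:=B(x_0,4h)$.

Define $\theta$ by $S_c=(1+\theta)S_0(R)$, so that $|\theta|\le C(\delta+\epsilon)$. By Lemmas \ref{radial} and \ref{close}, we can fix the absolute constant $h$ so small that $r\in I$ almost everywhere on $U$, and that
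\[
S=(1+\theta)S_0(\rho)
\]
defines a function $\rho:U\to[R-d/2,R+d/2]$. The point of this choice is that, almost everywhere,
\begin{equation}\label{match}
\chi=\chi_0(\rho)\ \text{on }\{\rho\ne R\},\qquad\nabla\rho=0\ \text{on }\{\rho=R\}.
\end{equation}
We set
\[
\nu=\frac{W}{w(\rho)},\qquad\zeta=|\nu|^2-1,\qquad\tilde f=\sqrt{1+\theta}\,f_0(\rho),\qquad\ee=A+|\zeta|+\epsilon|\nabla\zeta| .
\]
The functions $\rho-R$, $\nu$ and $\zeta$ are bounded by $C$ in $W^{1,6}(U)$. For the spherical solution, $\rho=|x|$, $\nu=x/|x|$ and $\ee=0$.

\subsection{The local equations}
\begin{lemma}\label{local}
Almost everywhere on $U$,
\begin{equation}\label{loceq}
\re\nu=O(\ee),\qquad\nabla\rho=\nu+O(\ee),\qquad D\nu=-\frac2\rho+O(\ee).
\end{equation}
Moreover, $|f-\tilde f|\le C\epsilon|\zeta|$ and $|\nabla(f^2-\tilde f^2)|\le C\epsilon(A+|\zeta|+|\nabla\zeta|)$.
\end{lemma}
\begin{proof}
Here $w$, $w'$, $\chi_0$ and $\mu_0$ are evaluated at $\rho$. We have
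\[
S=f^2(1-\epsilon w^2-\epsilon w^2\zeta)=\tilde f^2(1-\epsilon w^2).
\]
Therefore
\[
\Psi:=\log\frac f{\tilde f}=-\frac12\log\Big(1-\frac{\epsilon w^2\zeta}{1-\epsilon w^2}\Big)
\]
satisfies $|\Psi|\le C\epsilon|\zeta|$ and $|\nabla\Psi|\le C\epsilon(|\nabla\zeta|+|\zeta||\nabla\rho|)$.

The first equation of \eqref{sys} reads
\begin{equation}\label{logf}
\nabla\log f+(D\hat u)\hat u^{-1}=-\mu W .
\end{equation}
Its real part gives $\re\nu=O(A)$, whence
\[
\nu^2=2(\re\nu)\nu-|\nu|^2=-1+O(\ee).
\]
By \eqref{match}, $\nabla\log\tilde f=-\mu w\nabla\rho$. So \eqref{logf} gives $\mu w(\nabla\rho-\nu)=\nabla\Psi+O(A)$. As $\zeta$ and $\nu$ are bounded and $\epsilon$ is small, we can absorb the term $\epsilon|\zeta||\nabla\rho-\nu|$. This proves $\nabla\rho=\nu+O(\ee)$, and then the two bounds on $f-\tilde f$.

Differentiating $W=-vu^{-1}$ and using \eqref{sys} and \eqref{logf}, we get
\[
DW=E-\chi-\sum_j\e_jW\big(\partial_j\log f+(\partial_j\hat u)\hat u^{-1}\big)=E-\chi+\mu W^2+O(A).
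\]
On $\{\rho\ne R\}$, by \eqref{match} and \eqref{ric}, this equals
\[
E-\chi_0-\mu_0w^2+O(\ee)=-w'-2w/\rho+O(\ee).
\]
On the other hand,
\[
DW=w'(\nabla\rho)\nu+wD\nu=-w'+wD\nu+O(\ee).
\]
This gives the last equation of \eqref{loceq} on that set. On $\{\rho=R\}$, we have $\nu=O(\ee)$, hence $1=|\nu|^2-\zeta=O(\ee)$. There $D\nu=DW/w=O(1+A)$, so the equation holds as well.
\end{proof}

\subsection{A Caccioppoli inequality}
Equations \eqref{loceq} say that $\rho^2/2$ nearly solves $\Delta\phi=3$. For an exact solution, Weinberger's function $\frac12|\nabla\phi|^2-\phi$ has Laplacian $|\nabla^2\phi-I_3|^2$; see \cite{W}. Since $\nabla^2\phi-I_3$ is harmonic, the gradient of Weinberger's function is controlled linearly by the function itself. Here its role is played by $\rho^2\zeta/2$.

\begin{lemma}\label{cacc}
Let $\mathcal N=\|A+|\zeta|\|_{L^2(U)}$. Then $\|\nabla\zeta\|_{L^2(B(x_0,2h))}\le C\mathcal N$.
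\end{lemma}
\begin{proof}
Set $X=\rho\nu/R$ and $p=|X|^2-\rho^2/R^2=(\rho/R)^2\zeta$. Then $\|X\|_{W^{1,6}(U)}\le C$, and \eqref{loceq} gives
\begin{equation}\label{X}
\begin{gathered}
DX=-3/R+O(\ee),\qquad\re X=O(\ee),\\
\tfrac12\partial_jp=\langle X,\partial_jX-\e_j/R\rangle+O(\ee).
\end{gathered}
\end{equation}
Consider concentric balls $B_l\subset B_{4l}\subset U$, and put
\[
\mathcal M=\|\ee\|_{L^2(B_{4l})},\qquad\mathcal L=\mathcal M+\mathcal N/l .
\]
Let $Y$ be the Cauchy transform of $(DX+3/R)\chi_{B_{4l}}$. Since $\|\ee\|_{L^3(U)}\le C$, the Sobolev and Calder\'on--Zygmund inequalities give
\[
\|Y\|_6+\|\nabla Y\|_2\le C\mathcal M,\qquad\|\nabla Y\|_3\le C .
\]
On $B_{4l}$, the map $\tilde X=X-Y$ solves $D\tilde X=-3/R$. Hence it is harmonic, and
\[
\dv\im\tilde X=3/R,\qquad\curl\im\tilde X=-\nabla\re\tilde X .
\]
Define $\cH_j=\partial_j\tilde X-\e_j/R$ and $G_j=\langle\tilde X,\cH_j\rangle$. Then $G=\frac12\nabla|\tilde X|^2-\im\tilde X/R$, so that
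\begin{equation}\label{G}
\dv G=|\cH|^2,\qquad\curl G=\nabla\re\tilde X/R .
\end{equation}
By \eqref{X},
\[
\tfrac12\partial_jp-G_j=\langle Y,\cH_j\rangle+\langle X,\partial_jY\rangle+O(\ee).
\]
As $\|\cH\|_{L^3(B_{4l})}\le C$, this yields
\begin{equation}\label{pG}
\|\tfrac12\nabla p-G\|_{L^2(B_{4l})}\le C\mathcal M .
\end{equation}
Since $\|p\|_{L^2(U)}\le C\mathcal N$, it follows that, for every test field $\Phi$ supported in $B_{4l}$,
\begin{equation}\label{dual}
\Big|\int G\cdot\Phi\Big|\le C\mathcal L\,\big(\|\Phi\|_2+l\|\nabla\Phi\|_2\big).
\end{equation}

Take for $\Phi$ the gradient of a non-negative cutoff equal to $1$ on $B_{3l}$. Then \eqref{G} gives $\int_{B_{3l}}|\cH|^2\le Cl^{1/2}\mathcal L$. Since $\cH$ is harmonic, $|\cH|^2\le Cl^{-5/2}\mathcal L$ on $B_{2l}$. The function $\re\tilde X$ is also harmonic, and its norm in $L^2(B_{4l})$ is at most $C\mathcal M$. We deduce from \eqref{G} that
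\[
\|DG\|_{L^2(B_{2l})}\le C\mathcal L/l .
\]
The Cauchy transform $G'$ of $(DG)\chi_{B_{2l}}$ therefore has norm at most $C\mathcal L$ in $L^2(B_{2l})$. The difference $G-G'$ is harmonic on $B_{2l}$. By \eqref{dual} and the mean value property with a smooth radial kernel, it is bounded by $Cl^{-3/2}\mathcal L$ on $B_l$. Thus $\|G\|_{L^2(B_l)}\le C\mathcal L$. Using \eqref{pG} and $|\nabla\zeta|\le C(|\nabla p|+\ee)$, we obtain
\begin{equation}\label{absorb}
l\|\nabla\zeta\|_{L^2(B_l)}\le C\mathcal N+C\epsilon\,l\|\nabla\zeta\|_{L^2(B_{4l})}.
\end{equation}

We absorb the last term as in \cite{S}. Let $\mathcal K$ be the supremum of $l\|\nabla\zeta\|_{L^2(B(x,l))}$ over the balls with $B(x,8l)\subset U$. It is finite. For such a ball, $B(x,4l)$ is covered by a bounded number of balls of radius $l/2$ from the same family. So \eqref{absorb} gives $\mathcal K\le C\mathcal N+C\epsilon\mathcal K$, and $\mathcal K\le C\mathcal N$. It remains to cover $B(x_0,2h)$ by balls of radius $h/4$.
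\end{proof}

\subsection{Control by the deficit}
\begin{lemma}\label{theta}
Let $\Lambda=\delta+\|\dd\|_{L^2(U)}$. Then
\[
|\theta|+\|A\|_{L^2(U)}+\|\zeta\|_{H^1(B(x_0,2h))}\le C\Lambda .
\]
\end{lemma}
\begin{proof}
On $U$, we have $A\le C\dd$ and, by \eqref{pw}, $|W|=w(r)+O(\dd)$. Define $\tilde\rho\in I$ by $f_0(\tilde\rho)=\tilde f$, so that $|\tilde\rho-\rho|\le C|\theta|$. Lemmas \ref{close} and \ref{local} give
\[
f_0(r)=f+O(\delta)=f_0(\tilde\rho)+O(\delta+\epsilon|\zeta|).
\]
Hence $|r-\tilde\rho|\le C(\delta+\epsilon|\zeta|)$, and
\begin{equation}\label{zeta}
\zeta=\frac{w(\tilde\rho)^2}{w(\rho)^2}-1+O(\dd+\delta+\epsilon|\zeta|).
\end{equation}
It follows that $|\zeta|\le C(\dd+\delta+|\theta|)$. By Lemma \ref{cacc},
\begin{equation}\label{H1}
\|\zeta\|_{H^1(B(x_0,2h))}\le C(\Lambda+|\theta|).
\end{equation}

It remains to show that $|\theta|\le C\Lambda$ for small $\epsilon$. Otherwise, there is a sequence of configurations as above with $\epsilon_n\to0$ and $|\theta_n|>n\Lambda_n$. Then $\theta_n\to0$. Translate them so that $x_0=0$, and let $B=B(0,2h)$. By \eqref{H1}, $\zeta_n/\theta_n$ is bounded in $H^1(B)$, and $\ee_n\to0$ in $L^2(B)$.

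Along a subsequence, $\rho_n-R_n\to\rho_\infty$ and $\nu_n\to\nu_\infty$ uniformly on $B$. By \eqref{loceq}, $\nabla\rho_\infty=\nu_\infty$ and $|\nu_\infty|=1$. By \eqref{y}, $\rho_\infty$ vanishes at some point of $\overline{B(0,h)}$. So $\{\rho_\infty=0\}$ is a non-empty $C^1$ surface in $B$.

By Lemma \ref{radial}, we may also assume that $w_n(R_n+\cdot)\to w_\infty$ in $C^1$ on each of $[-d,0]$ and $[0,d]$. The limit satisfies $w_\infty\ge1/8$ and $w_\infty'(0^-)-w_\infty'(0^+)=1$. Since $(\log f_0)'=-\mu_0w$, we have
\[
\frac{\tilde\rho_n-\rho_n}{\theta_n}\to-\frac1{2w_\infty(\rho_\infty)} .
\]
Then \eqref{zeta} and dominated convergence give
\[
\frac{\zeta_n}{\theta_n}\to-\frac{w_\infty'(\rho_\infty)}{w_\infty(\rho_\infty)^2}\qquad\text{in }L^2(B).
\]
This limit belongs to $H^1(B)$. But it is continuous up to the surface $\{\rho_\infty=0\}$ from each side, with different values on the two sides. This is a contradiction.
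\end{proof}

\begin{proof}[Proof of Proposition \ref{spin}]
Let $(\phi_i)$ be a smooth partition of unity subordinate to the balls $B(x_i,h)$, $x_i\in\frac h2\mathbb Z^3$, with $|\nabla\phi_i|\le C$. Set
\[
\Sigma=\Big(\frac1\mu-\frac1{\mu_*}\Big)\nabla(f^2),\qquad\cR_i=\int\phi_i\,\Sigma\cdot\omega,
\]
so that $\cR=\sum_i\cR_i$.

If $x_i$ is not good, then \eqref{pw} gives
\[
|\cR_i|\le C\epsilon\int_{B(x_i,h)}|\nabla u|^2\le C\epsilon\int_{B(x_i,2)}\dd^2 .
\]

If $x_i$ is good and $\cR_i\ne0$, the preceding lemmas apply with $x_0=x_i$. On $U$, by \eqref{match},
\[
\frac{\nabla(\tilde f^2)}\mu=\frac{\nabla(\tilde f^2)}{\mo}+\gamma\nabla(\tilde f^2-1-\theta)_+,\qquad
\frac{\nabla(f^2)}{\mu_*}=\frac{\nabla(f^2)}{\mo}+\gamma\nabla(f^2-1)_+ .
\]
Therefore
\[
\Sigma=\Big(\frac1\mu-\frac1{\mo}\Big)\nabla(f^2-\tilde f^2)+\gamma\nabla\Gamma,\qquad
\Gamma=(\tilde f^2-1-\theta)_+-(f^2-1)_+ .
\]
By Lemmas \ref{local} and \ref{theta}, the first term contributes at most $C\epsilon\Lambda^2$ to $|\cR_i|$. For the second, note that $|\Gamma|\le C(|\theta|+|\zeta|)\le C$. Lemma \ref{null}, applied to $\phi_i\Gamma$, and Lemma \ref{theta} give
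\[
\Big|\int\phi_i\nabla\Gamma\cdot\omega\Big|
=\Big|\int\phi_i\Gamma(A^2-|D\hat u|^2)-\int\Gamma\,\nabla\phi_i\cdot\omega\Big|\le C\Lambda^2 .
\]
Hence
\[
|\cR_i|\le C\epsilon\Big(\delta^2+\int_{B(x_i,2)}\dd^2\Big).
\]
For such indices, $B(x_i,h)$ lies in $\{r\in I\}$ up to a null set. This set has measure at most $CR^2$, so there are at most $CR^2$ such indices. The balls $B(x_i,2)$ have bounded overlap. Summing over $i$, we get $|\cR|\le C\epsilon(\cD+R^2\delta^2)\le C\epsilon\cD$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $\chi$ be extremal, and let $(u,v)$ be a non-zero solution, normalized by $t=1$. If $\cD>0$, then Lemma \ref{deficit}, Lemma \ref{close} and Proposition \ref{spin} give $\cD\le C\epsilon\cD$. This is impossible for small $\epsilon$. So $\cD=0$, and in particular $V=\int\chi=|B_R|$. This proves the inequality. It also shows that every density giving equality is extremal.

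Since $\dd=0$, the function $f$ vanishes nowhere, $\hat u$ is constant, and $|\nabla f|=\mu\xi>0$ almost everywhere. Thus $\{f=1\}$ is a null set, and $\chi=\chi_*$ is the characteristic function of $\{f>1\}$.

Since $\cI(w)=0$, formula \eqref{iso} and the equality case of the isoperimetric inequality show that $\{f>\tau\}$ is a ball, up to a null set, for almost every $\tau\in(0,\max f)$. Letting $\tau$ decrease to $1$, we see that the same holds for $\{f>1\}$. We translate this ball to $B_R$.

Finally, $f$ and $f_0(|x|)$ are both positive $H^1$ solutions of the scalar equation
\[
-\dv(\nabla f/\mu)+(E-\chi)f=0 .
\]
They are therefore proportional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\epsilon_0$ so that Proposition \ref{prop} holds for $\epsilon\le\epsilon_0/2$. If $\lambda^1_+(\chi)=m$, there is nothing to prove. Otherwise $\lambda^1_+(\chi)=m-gE$ is an eigenvalue, with $0<E<1$.

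Let $R'$ be the radius of $B$ in the rescaled variables. Proposition \ref{prop} gives $R'\ge R(E)$. The function $R(\cdot)$ is continuous and tends to infinity at $1$. So $R'=R(E')$ for some $E'\in[E,1)$, and $E'>E$ if $R'>R(E)$. The spherical solution for $E'$ shows that
\[
\lambda^1_+(\chi_B)\le m-gE'\le m-gE=\lambda^1_+(\chi).
\]
Equality forces $R'=R(E)$. Then $\chi$ is the characteristic function of a ball, by Proposition \ref{prop}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\Omega$ be a minimizer, and let $B$ be a ball of the same volume. Since $l_c<Nm$, we have $\lambda^1_+(\chi_\Omega)<m$. As $P(B)\le P(\Omega)$, minimality forces equality in Theorem \ref{main}. So $\Omega$ is a ball, and we are in the equality case of Proposition \ref{prop}. The eigenfunctions are then given by $u=f_0q$ and $v=-wf_0\,(x/|x|)\,q$. In the original variables, this is \eqref{soler}.
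\end{proof}

\end{document}
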